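\documentclass[11pt]{amsart}
\usepackage[a4paper,hmargin=3cm,vmargin=3.2cm]{geometry}
\usepackage{amssymb,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand\C{\mathbb{C}}
\newcommand\R{\mathbb{R}}
\newcommand\T{\mathbb{T}}
\newcommand\HH{\mathbb{H}}
\newcommand\cH{\mathcal{H}}
\newcommand\cG{\mathcal{G}}
\newcommand\cO{\mathcal{O}}
\newcommand\cP{\mathcal{P}}
\newcommand\cD{\mathcal{D}}
\newcommand\fh{\mathfrak{h}}
\newcommand\id{\mathrm{id}}
\renewcommand\Re{\operatorname{Re}}

\begin{document}

\begin{center}
{\bf\Large Algebraic approximation of hyperk\"ahler\\[1mm]
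and quaternionic K\"ahler metrics}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

\begin{quote}\small
\noindent{\bf Abstract}\ \
We prove that every hyperk\"ahler metric is, near each point, a smooth limit of
hyperk\"ahler metrics with algebraic K\"ahler potentials, with interpolation to
any finite order at the point. In particular, the algebraic solutions of the
complex Monge--Amp\`ere equation in two variables are locally dense among its
smooth plurisubharmonic solutions. We prove the same density theorem for
quaternionic K\"ahler metrics, and hence for all self-dual Einstein metrics in
dimension four. For the complete deformations of quaternionic hyperbolic space
obtained by regluing its twistor space, the algebraic approximants can be taken
to be complete.

\noindent{\bf Keywords}\ \
hyperk\"ahler metric, quaternionic K\"ahler metric, self-dual Einstein metric,
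Nash function, Runge approximation, twistor space, Monge--Amp\`ere equation

\noindent{\bf Mathematics Subject Classification (2020)}\ \
Primary 53C26. Secondary 14P20, 32E30, 32L25, 32M17, 32W20, 53C28
\end{quote}

\section{Introduction and main results}\label{sec:intro}

\noindent
Let $M$ be a hyperk\"ahler manifold of dimension $4n$, with metric $g$, complex
structures $I,J,K$, and K\"ahler forms $\omega_I,\omega_J,\omega_K$. The form
$\omega_J+i\omega_K$ is holomorphic symplectic with respect to $I$. An
$I$-holomorphic chart in which it has constant coefficients is called a
\emph{Darboux chart}. In such a chart the structure is determined by a K\"ahler
potential, that is, a real function $\Phi$ with
$\omega_I=\frac i2\partial\bar\partial\Phi$. The potential satisfies a nonlinear
system of differential equations, whose local solutions depend on arbitrary
functions. Some solutions are algebraic. The main source of them is the
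hyperk\"ahler quotient of flat space \cite{HKLR}, which produces, for instance,
Kronheimer's gravitational instantons \cite{Kronheimer}. Algebraicity of the
twistor space has been studied by Verbitsky \cite{Verbitsky} and, for
asymptotically conical metrics, by Kotani \cite{Kotani}. Dunajski and Mason
\cite{DM} compare a class of metrics containing Kronheimer's with the finite gap
solutions of soliton equations.

For the anti-self-dual Yang--Mills equations, special solutions are known to be
dense. Ivancovich, Mason, and Newman \cite{IMN} proved this for the Ward
ans\"atze. Donaldson \cite{Donaldson} proved a Runge theorem in which the
approximants are instantons on $S^4$, and hence rational. The corresponding
problem for metrics is whether every hyperk\"ahler or self-dual Einstein metric
is locally a limit of algebraic ones. We know of no earlier answer, even in
dimension four. The approximation theorems of algebraic geometry do not apply,
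because the equations to be preserved involve derivatives. In this paper we give
an affirmative answer in all dimensions, for zero and nonzero scalar curvature.

Recall that a \emph{Nash function} on a connected open semialgebraic subset of
$\R^N$ is a real analytic function with semialgebraic graph. Equivalently, it is
real analytic and algebraic over the polynomial ring \cite[Chapter~8]{BCR}. A
\emph{Nash metric} is a metric whose coefficients are Nash functions.
Convergence in $C^\infty$ means locally uniform convergence of all derivatives.
To a hyperk\"ahler structure we attach the family of closed 2-forms
\begin{equation}\label{eq:Omega}
\Omega(\lambda)=(\omega_J+i\omega_K)-2i\lambda\,\omega_I
+\lambda^2(\omega_J-i\omega_K),\qquad\lambda\in\C.
\end{equation}
Here is the first main result.

\begin{theorem}\label{t:hk}
Let $M$ be a hyperk\"ahler manifold of dimension $4n$. Let $x$ be a Darboux
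chart centred at $p\in M$, in which $\omega_J+i\omega_K$ is the constant form
$\omega$ on $\C^{2n}$, and let $\Phi$ be a K\"ahler potential in this chart.
There is a ball $B\subset\C^{2n}$ centred at $0$ such that, for every integer
$k\ge0$, there are Nash functions $\Phi_1,\Phi_2,\ldots$ on $B$ with the
following properties.
\begin{enumerate}[{\rm (i)}]
\item The forms $\frac i2\partial\bar\partial\Phi_\nu$, $\omega_J$, $\omega_K$
are the K\"ahler forms of a hyperk\"ahler structure on $B$.
\item $\Phi_\nu\to\Phi$ in $C^\infty(B)$, and each $\Phi_\nu$ agrees with $\Phi$
to order $k$ at $0$.
\item The family \eqref{eq:Omega} of each of these structures is
$f(\lambda)^*\omega$, where $f(\lambda):B\to\C^{2n}$ is a polynomial in
$\lambda$ whose coefficients are Nash maps.
\end{enumerate}
\end{theorem}

\begin{remark}\label{rem:intro}
(a) The ball $B$ does not depend on $k$. By the interpolation in (ii), every
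finite jet of a hyperk\"ahler metric is the jet of an algebraic one.

(b) We encode the metric by a patching map of its twistor space. This goes back
to Penrose \cite{Penrose}, to Ward \cite{Ward} for nonzero scalar curvature, and
to \cite{HKLR} in higher dimensions. Symplectic patching maps, and their
homogeneous version, are described in \cite{LR} and \cite{APSV}. We prove what
we need of this description.

(c) The closest earlier argument is that of \cite{IMN}, where the patching
matrix of a vector bundle is replaced by a terminating Laurent series. Our
patching map is nonlinear, and truncating it would destroy the symplectic
condition. We replace it by a \emph{birational} symplectic map. Reflection in
the unit circle then shows that the twistor lines are rational functions of
bounded degree. Reflection is used in a similar way in Webster's algebraicity
theorem \cite{Webster}.

(d) The birational maps are constructed by the method of Anders\'en and Lempert
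\cite{AL} and Forstneri\v c and Rosay \cite{FR}. For Theorem \ref{t:hk} we only
need a version with a parameter (cf.\ \cite{Kutzschebauch}) of Forstneri\v c's
theorem on symplectic shears \cite{Forstneric96}. For nonzero scalar curvature
we prove a version for homogeneous maps, in which the shears have poles.
\end{remark}

For $n=1$, Theorem \ref{t:hk} is a statement about a single equation. It is a
nonlinear analogue of the density of harmonic polynomials among harmonic
functions.

\begin{corollary}\label{c:MA}
Let $u$ be a smooth plurisubharmonic solution of
$\det(\partial^2u/\partial z_a\partial\bar z_b)=1$ near a point $p\in\C^2$. On
some ball centred at $p$, the function $u$ is a $C^\infty$-limit of
plurisubharmonic Nash solutions of the same equation. They can be chosen to
agree with $u$ to any given finite order at $p$.
\end{corollary}

We turn to nonzero scalar curvature. As usual, a quaternionic K\"ahler manifold
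of dimension four means an Einstein manifold that is self-dual for one of its
orientations.

\begin{theorem}\label{t:qk}
Let $(M,g)$ be a quaternionic K\"ahler manifold of dimension $4n\ge4$ with
nonzero scalar curvature. Every point of $M$ has a chart, onto a ball in
$\R^{4n}$, in which $g$ is a $C^\infty$-limit of Nash quaternionic K\"ahler
metrics with the same scalar curvature.
\end{theorem}

A self-dual Einstein metric with zero scalar curvature is locally
hyperk\"ahler. Theorems \ref{t:hk} and \ref{t:qk} therefore give the following.

\begin{corollary}\label{c:SD}
Every self-dual Einstein metric in dimension four is locally a
$C^\infty$-limit of self-dual Einstein Nash metrics with the same Einstein
constant.
\end{corollary}

In negative curvature the method also gives a global result. LeBrun
\cite{LeBrun} obtained an infinite-dimensional family of complete quaternionic
K\"ahler metrics on $\R^{4n}$ by regluing the twistor space of quaternionic
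hyperbolic space. Section \ref{ss:complete} contains a version of his
construction. It assigns to a holomorphic Hamiltonian $H$ and a small real
number $s$ a complete quaternionic K\"ahler metric $g_{H,s}$ on a bounded convex
domain $D_{H,s}\subset\R^{4n}$.

\begin{theorem}\label{t:complete}
For every $H$ and all sufficiently small $s$, there are bounded convex
semialgebraic domains $D_\nu\subset\R^{4n}$, converging smoothly to $D_{H,s}$,
and complete Nash quaternionic K\"ahler metrics $g_\nu$ on $D_\nu$, such that
$g_\nu\to g_{H,s}$ in $C^\infty$ on compact subsets of $D_{H,s}$.
\end{theorem}

Theorems \ref{t:hk} and \ref{t:qk} are local, and their proofs depend on twistor
theory. They leave the following open.

\begin{question}
Does Corollary \ref{c:MA} hold in $\C^m$ for $m\ge3$? Does Theorem \ref{t:hk}
hold on every compact subset of a geodesically convex domain?
\end{question}

\section{Patching maps and their metrics}\label{sec:patching}

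\noindent
In this section we associate a hyperk\"ahler metric to a patching map, and show
that the metric is algebraic when the map is birational. Indefinite metrics are
allowed, because they are needed in Section \ref{sec:qk}.

Let $V$ be a complex vector space with a complex symplectic form $\omega$ and an
antilinear map $j$ such that
\begin{equation}\label{eq:quat}
j^2=-1,\qquad \omega(ju,jv)=\overline{\omega(u,v)}.
\end{equation}
Then $h(u,v)=\omega(u,jv)$ is a nondegenerate Hermitian form. The data
$g=\Re h$, $I=i$, $J=j$, $K=IJ$, with $\omega_I=g(I\cdot,\cdot)$ and so on, make
$V$ a flat hyperk\"ahler manifold, for which
$\Omega(\lambda)=(1+\lambda j)^*\omega$. Every tangent space of a hyperk\"ahler
manifold is of this form. We write $\theta=\frac12\omega(v,dv)$, so that
$d\theta=\omega$, and we put $\lambda^*=-1/\bar\lambda$. Norms on $V$ refer to an
auxiliary Euclidean structure.

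Let $\T$ be the unit circle and $\cH$ be the H\"older space $C^{1/2}(\T,V)$.
Denote the Fourier coefficients of $u\in\cH$ by $u_k$. Let $\cH_+$ consist of
the loops that extend holomorphically to the disc. The projection $\Pi$ onto the
modes $k\ge1$ is bounded on $\cH$ by Privalov's theorem. Define an antilinear
involution $\sigma$ of $\cH$ by
\begin{equation}\label{eq:sigma}
(\sigma u)(\lambda)=\lambda\,j u(-\lambda),\qquad\text{that is,}\quad
(\sigma u)_{1-k}=(-1)^k ju_k .
\end{equation}
The $\sigma$-invariant elements of $\cH_+$ are the \emph{flat discs}
$f^0_x(\lambda)=x+\lambda jx$, $x\in V$.

\begin{definition}
Let $L\subset V$ be compact, convex, and semialgebraic. Let $W$ be a relatively
compact open neighbourhood in $\C^*\times V$ of
\[
\Gamma_L=\{(\lambda,f^0_x(\lambda)):\lambda\in\T,\ x\in L\}.
\]
A \emph{patching map} is a bounded holomorphic map $\varphi:W\to V$ such that
each $\varphi_\lambda=\varphi(\lambda,\cdot)$ preserves $\omega$. It is
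\emph{normalised along} $L$ if $\varphi_\lambda(v)=v$ and
$d\varphi_\lambda(v)=\id$ for all $(\lambda,v)\in\Gamma_L$.
\end{definition}

We write $\varphi(f)$ for the loop $\lambda\mapsto\varphi_\lambda(f(\lambda))$.

\begin{proposition}\label{p:discs}
Let $\psi$ be a patching map on $W$, normalised along $L$. There are
$\delta,\epsilon>0$ and a convex open semialgebraic neighbourhood $B$ of $L$ with
the following property. For every holomorphic $\varphi:W\to V$ with
$\sup|\varphi-\psi|<\epsilon$ and every $x\in B$, there is a unique
$f=f_x\in\cH_+$ such that
\begin{equation}\label{eq:RH}
f(0)=x,\qquad \|f-f^0_x\|<\delta,\qquad \sigma\varphi(f)=\varphi(f).
\end{equation}
It depends real analytically on $(\varphi,x)$. We may take $\delta$ arbitrarily
small, and the derivative of $f_x-f^0_x$ with respect to $x$ is $O(\delta)$.
\end{proposition}

\begin{proof}
Write $\varphi_\lambda(v)=v+\eta(\lambda,v)$ and $f=f^0_x+\kappa$ with
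$\kappa\in\Pi\cH$. By \eqref{eq:sigma}, a loop $u$ is $\sigma$-invariant if and
only if $\Pi(1-\sigma)u=0$. Also $\Pi\sigma\kappa=0$. Hence the last condition in
\eqref{eq:RH} reads
\begin{equation}\label{eq:fixed}
\kappa=-\Pi(1-\sigma)\,\eta(f^0_x+\kappa).
\end{equation}
The substitution operator $f\mapsto\eta(f)$ is holomorphic near the compact set
$\mathcal L=\{f^0_x:x\in L\}\subset\cH$, and depends linearly and boundedly on
$\eta$. For $\varphi=\psi$, it vanishes together with its derivative on
$\mathcal L$. By the Cauchy estimates, within distance $2\delta$ of $\mathcal L$
the operator is $O(\delta^2+\epsilon)$ and its derivative is
$O(\delta+\epsilon)$.

Take $\delta$ small and $\epsilon=\delta^2$. Choose $B$ such that $f^0_x$ is
within distance $\delta$ of $\mathcal L$ for $x\in B$. The right side of
\eqref{eq:fixed} is then a contraction of the closed $\delta$-ball into its
interior. The remaining assertions follow from the analytic implicit function
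theorem.
\end{proof}

From now on we regard $f(\lambda)=x+\lambda f_1+\lambda^2f_2+\cdots$ as a map
$B\to V$ for each $\lambda$ in the closed disc.

\begin{proposition}\label{p:metric}
In Proposition \ref{p:discs}, let $\delta$ be small and $\varphi$ be a patching
map.
\begin{enumerate}[{\rm (a)}]
\item There is a hyperk\"ahler structure on $B$, with $I=i$ and with the
signature of $h$, such that $\Omega(\lambda)=f(\lambda)^*\omega$.
\item Suppose that $\varphi_\lambda^*\theta-\theta=d_vS$ for a holomorphic
function $S$ on $W$. Let $S_1$ be the coefficient of $\lambda$ in the Fourier
series of $S(\lambda,f(\lambda))$. Then
\begin{equation}\label{eq:potential}
\Phi^\varphi=\Re\big(\omega(x,f_1)+2S_1\big)
\end{equation}
is a K\"ahler potential.
\end{enumerate}
The structure and the potential depend continuously, in $C^\infty(B)$, on
$\varphi$ and $S$.
\end{proposition}

\begin{proof}
(a) The closed 2-forms $\Theta(\lambda)=f(\lambda)^*\omega$ depend
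holomorphically on $\lambda$ in the disc. Put $u=\varphi(f)$. On $\T$ we have
$\Theta(\lambda)=u(\lambda)^*\omega$, so $\sigma u=u$ gives
$\Theta(\lambda)=\lambda^2\,\overline{\Theta(-\lambda)}$. Therefore
\[
\Theta(\lambda)=\omega+\lambda\Theta_1+\lambda^2\bar\omega,\qquad
\overline{\Theta_1}=-\Theta_1 .
\]
Let $J$ be the antilinear part of $df_1$, and put $h'(X,Y)=\omega(X,JY)$. The
form
\[
\Theta_1(X,Y)=\omega(X,df_1Y)-\omega(Y,df_1X)
\]
has no $(0,2)$-part. Being imaginary, it has type $(1,1)$. So
$\Theta_1(X,Y)=h'(X,Y)-h'(Y,X)$, and since this is imaginary, $h'$ is Hermitian.
The $(0,2)$-part of the coefficient of $\lambda^2$ gives
$\omega(JX,JY)=\overline{\omega(X,Y)}$. Hence
\[
\omega(X,J^2Y)=h'(X,JY)=\overline{\omega(JY,JX)}=-\omega(X,Y),
\]
that is, $J^2=-1$. Thus $J$ satisfies \eqref{eq:quat} at every point. It follows
that $g=\Re h'$, $I=i$, $J$, $K=IJ$ is an almost hyperhermitian structure whose
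family \eqref{eq:Omega} is $\Theta$. Its three fundamental forms are closed, so
it is hyperk\"ahler by Hitchin's lemma \cite[Lemma 6.8]{Hitchin}, whose proof
does not use the signature. Since $J=j+O(\delta)$, the form $h'$ has the
signature of $h$.

(b) On $\T$ we have
$u(\lambda)^*\theta=f(\lambda)^*\theta+d\,S(\lambda,f(\lambda))$. The coefficient
of $\lambda$ in this expression is
\[
a=\beta+d\big(\tfrac12\omega(x,f_1)+S_1\big),\qquad \beta=\omega(f_1,dx).
\]
As in (a), $\sigma u=u$ gives $\bar a=-a$. So $\beta+\bar\beta=-d\Phi^\varphi$.
Since $\beta$ has type $(1,0)$, we get $\beta=-\partial\Phi^\varphi$, and
\[
-2i\omega_I=\Theta_1=d\beta=\partial\bar\partial\Phi^\varphi .
\]

The continuity statement follows from the analytic dependence of $f$ on
$(\varphi,x)$.
\end{proof}

The next result is the source of algebraicity.

\begin{proposition}\label{p:algebraic}
Suppose in addition that $(\lambda,v)\mapsto(\lambda,\varphi_\lambda(v))$ is a
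birational self-map of $\C^*\times V$ and a local isomorphism at every point of
$W$. Then the discs $f_x$, $x\in B$, are rational functions of bounded degree,
and their Taylor coefficients are Nash maps $B\to V$. If the birational map is
an automorphism of $\C^*\times V$, then the $f_x$ are polynomials.
\end{proposition}

\begin{proof}
The expression
\[
R(\lambda,\bar v)=\varphi_\lambda^{-1}\big(\lambda\,j\varphi_{\lambda^*}(v)\big)
\]
is rational in $\lambda$ and $\bar v$. By \eqref{eq:RH}, for $\lambda\in\T$ it is
regular at $(\lambda,\overline{f(\lambda^*)})$ and takes the value $f(\lambda)$
there. Write $R=N/\Delta$ in lowest terms over the factorial ring
$\C[\lambda^{\pm1},\bar v]$. Then the scalar $\Delta$ does not vanish at these
points. After multiplication by a power of $\lambda$, both $N$ and $\Delta$ are
polynomials in $1/\lambda$ and $\bar v$.

Substitute $\bar v=\overline{f(\lambda^*)}$. This function of $\lambda$ is
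holomorphic on the exterior disc $\{|\lambda|>1\}\cup\{\infty\}$ and continuous
up to $\T$. So $N/\Delta$ becomes a meromorphic function on the exterior disc
with the same boundary values as $f$. By Morera's theorem, $f$ is rational. The
number of its poles is at most the number of zeros of
$\Delta(\lambda,\overline{f(\lambda^*)})$ in the exterior disc. By the argument
principle, this number is independent of $x$ in the connected set $B$. Call it
$d$. If the birational map is an automorphism, then $\Delta$ is a power of
$\lambda$, and $f$ has no pole other than $\infty$.

Rational maps of degree at most $d$ without poles in the closed disc form a
semialgebraic family. On this family the conditions \eqref{eq:RH}, including the
bound on the H\"older norm, are first order formulas over $\R$. By uniqueness
and the Tarski--Seidenberg theorem, each Taylor coefficient of $f_x$ is a
semialgebraic function of $x$. It is also real analytic, so it is Nash.
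\end{proof}

\section{Approximation by birational patching maps}\label{sec:approx}

\noindent
We now show that patching maps can be approximated by birational ones. Two
settings are treated together. In both, $A\subset\C$ is a disc centred at $0$ or
an annulus $\{1/R<|\lambda|<R\}$.

\begin{enumerate}
\item[(P)] \emph{The parametric setting.} Put $e=0$ and $E=0$, so that
$E^\perp=V$. A \emph{tube} is a set
$T(A,r)=\{(\lambda,w)\in A\times V:|w|<r\}$. \emph{Admissible} maps, forms, and
Hamiltonians are holomorphic families of such objects on $V$ with parameter
$\lambda$. The \emph{real structure} is
$(\lambda^*,v)\mapsto(\lambda,\lambda jv)$. A 2-form $\omega'$ is \emph{real} if
$(\lambda j)^*\omega'_\lambda=\lambda^2\,\overline{\omega'_{\lambda^*}}$.

\item[(C)] \emph{The conical setting.} Fix $e\in V$ with $h(e,e)=1$. Let
$E=\C e+\C je$, and assume that its orthogonal complement $E^\perp$ is nonzero.
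A \emph{tube} is a cone
\[
T(A,r)=\{t(e+\zeta je+w):t\in\C^*,\ \zeta\in A,\ w\in E^\perp,\ |w|<r\}.
\]
\emph{Admissible} maps are holomorphic and homogeneous of degree $1$. Admissible
2-forms and Hamiltonians are holomorphic and homogeneous of degree $2$. The real
structure is $j$, and $\omega'$ is real if $j^*\omega'=\overline{\omega'}$.
\end{enumerate}

The \emph{core} of a tube is the set $w=0$. To \emph{shrink} a tube means to
decrease $r$ and the outer radius of $A$, the latter remaining greater than $1$.
An admissible symplectic map on a tube over an annulus restricts to a patching
map near $\Gamma_{\{e\}}$. In setting (C) this patching map is independent of
$\lambda$. It is normalised along $\{e\}$ if the map is tangent to the identity
along the core.

We need Moser's proof of the Darboux theorem in the following form.

\begin{lemma}\label{l:moser}
Let $\omega'$ be a closed admissible 2-form on a tube, equal to $\omega$ at the
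points of the core. On a shrunken tube there is an admissible map $\mu$, tangent
to the identity along the core, with $\mu^*\omega'=\omega$. It depends smoothly
on additional parameters, and it is the identity if $\omega'=\omega$. If $A$ is
an annulus and $\omega'$ is real, then $\mu$ commutes with the real structure.
\end{lemma}

\begin{proof}
The linear maps that fix $E$ and multiply $E^\perp$ by $s\in[0,1]$ retract the
tube onto its core. The associated homotopy operator gives a 1-form $\eta$ with
$d\eta=\omega'-\omega$, vanishing to second order along the core. Define $X_s$
by $\iota_{X_s}(\omega+s(\omega'-\omega))=-\eta$, and let $\mu$ be the time-one
map of $X_s$. The retractions commute with scalars and with the real structure.
So the construction respects homogeneity and reality.
\end{proof}

In setting (P), a \emph{shear} is a map
\[
v\mapsto v+c(\lambda)\,\omega(a,v)^d a,\qquad
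c\in\C[\lambda^{\pm1}],\quad a\in V,\quad d\ge2.
\]
It is a symplectic automorphism over $\C^*$, tangent to the identity at $v=0$.
It is the time-one map of a Hamiltonian proportional to
$c(\lambda)\omega(a,v)^{d+1}$.

In setting (C), a \emph{shear} is the time-one map of a Hamiltonian
$c\,a^d b^{2-d}$. Here $c\in\C$, $d\ge1$, and $a,b$ are nonzero Poisson-commuting
linear forms on $V$. The Hamiltonian field $X$ is a combination of two constant
fields that preserve $a$ and $b$, with coefficients depending only on $a$ and
$b$. So the shear is $v\mapsto v+X(v)$. It is a homogeneous symplectic
automorphism of $\{b\ne0\}$.

In either setting, let $\cG$ be the group of birational maps generated by the
shears.

\begin{proposition}\label{p:flows}
Let $H$ be an admissible Hamiltonian on a tube $T$ over an annulus $A$. In
setting {\rm (P)}, assume that $H=O(|w|^3)$. Suppose that the flow of $H$ exists
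in $T$ up to time $s\in\R$ on a compact set $Q\subset T$. Then its time-$s$ map
is a uniform limit on $Q$ of elements of $\cG$ that are local isomorphisms at
every point of $Q$.
\end{proposition}

\begin{proof}
Consider the set of admissible Hamiltonians on $T$ for which the conclusion
holds for all $Q$ and $s$. It is closed under locally uniform limits and real
multiples. It is closed under sums and Poisson brackets by the product formulas
for flows \cite[Section 4.8]{Forstneric17}. It contains all complex multiples of
those shear Hamiltonians that are holomorphic on $T$. Hence it contains the
closed complex Lie algebra $\fh$ that they generate. We show that $H\in\fh$.

In setting (P) this follows by expanding $H$ in a Laurent series in $\lambda$ and
a Taylor series in $w$. Indeed, every homogeneous polynomial is a sum of powers
of linear forms.

In setting (C), identify an admissible Hamiltonian $t^2F(\zeta,w)$ with $F$. Let
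$\cP_d$ be the space of homogeneous polynomials of degree $d$ on $E^\perp$. The
functions $t$, $t\zeta$, $tw$ are linear coordinates on $V$. Choose the sign of
the Poisson bracket so that $\{t,t\zeta\}=1$. For $a,b\in\cO(A)$, $P\in\cP_p$,
and $P'\in\cP_q$, the chain rule shows that the bracket on $V$ becomes
\begin{equation}\label{eq:bracket}
[aP,bP']=\big((2-p)ab'-(2-q)a'b\big)PP'+ab\,\{P,P'\}.
\end{equation}
Here the last bracket is that of $E^\perp$, and $a',b'$ denote derivatives.

Let $\ell$ be any nonzero linear form on $E^\perp$, and choose a linear form $m$
with $\{m,\ell\}=1$. The form $t\ell(w)$ commutes with $t$ and with
$t(\zeta-c)$. So $\fh$ contains $\ell^d$ and $(\zeta-c)^{2-d}\ell^d$ for all
$d\ge1$ and $c\notin A$. In particular $\cP_d\subset\fh$ for $d\ge1$. The
functions $(\zeta-c)^{-1}$, $c\notin A$, span a dense subspace of $\cO(A)$.
Taking $d=3$ and $d=4$, we find that
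\[
a\cP_3\subset\fh\quad\text{and}\quad a'\cP_4\subset\fh
\qquad\text{for all }a\in\cO(A).
\]
By \eqref{eq:bracket},
\[
[m,a\ell^p]=a'm\ell^p+p\,a\ell^{p-1}.
\]
Taking $p=3,2,1$ in turn gives $a\cP_d\subset\fh$ for $d=2,1,0$. Next,
\[
[\ell^{d-1},a\ell]=(3-d)a'\ell^d
\]
gives $a'\cP_d\subset\fh$ for all $d\ge4$. Finally,
\[
[a\ell m,\ell^d]=(d-2)a'm\ell^{d+1}+d\,a\ell^d
\]
gives $a\cP_d\subset\fh$ for all $d\ge4$. Thus $\fh$ contains every term of the
Taylor series of $H$ in $w$, and hence $H$ itself.
\end{proof}

\begin{corollary}\label{c:approx}
Let $\psi$ be an admissible symplectic map on a tube over an annulus, tangent to
the identity along the core. On a shrunken tube, $\psi$ is a locally uniform
limit of elements of $\cG$ that are local isomorphisms there.
\end{corollary}

\begin{proof}
The maps $\psi^s=(1-s)\,\id+s\psi$, $s\in[0,1]$, are admissible and tangent to
the identity along the core. Lemma \ref{l:moser}, applied to
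$(\psi^s)^*\omega$, gives maps $\mu^s$ with $\mu^0=\mu^1=\id$. Then
$\gamma^s=\psi^s\circ\mu^s$ is a symplectic isotopy from the identity to $\psi$,
tangent to the identity along the core.

Its generating vector field $X_s$ is defined on a shrunken tube $T'$ independent
of $s$, and has an admissible Hamiltonian $H_s$. In setting (P) the fibres are
balls and $X_s=O(|w|^2)$, so we may take $H_s=O(|w|^3)$. In setting (C) we take
$H_s=\theta(X_s)$.

Choose a smaller tube $T''$ such that every $\gamma^s$ maps its closure into
$T'$ (the closure being taken in $V\setminus\{0\}$ in setting (C)). On compact
subsets of $T''$, the map $\psi$ is a uniform limit of finite compositions of
flows of the autonomous Hamiltonians $H_s$. Apply Proposition \ref{p:flows} to
each factor.
\end{proof}

\section{Hyperk\"ahler metrics}\label{sec:hk}

\noindent
In this section we work in setting (P), and prove Theorem \ref{t:hk} and
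Corollary \ref{c:MA}. We identify the target of the chart $x$ with $V=T_pM$ by
means of $dx_p$.

\begin{lemma}\label{l:chart}
There is an admissible symplectic map $\psi$ on a tube over an annulus, tangent
to the identity along the core, whose hyperk\"ahler structure (Proposition
\ref{p:metric}) coincides near $0$ with that of $M$ in the chart $x$.
\end{lemma}

\begin{proof}
We use the twistor space $Z=\mathbb P^1\times M$; see \cite[Section 3(F)]{HKLR}.
It is a complex manifold. The projection to $\mathbb P^1$ and the sections
$\mathbb P^1\times\{m\}$ are holomorphic, and
$(\lambda,m)\mapsto(\lambda^*,m)$ is antiholomorphic. The fibre over
$\lambda\in\C$ has the complex structure that makes $1+\lambda J$ a complex
linear map to $(TM,I)$. The maps $1+\lambda J$ trivialise the normal bundle of
$\C\times\{p\}$ holomorphically. The forms $\Omega(\lambda)$ define a holomorphic
symplectic form along the fibres over $\C$.

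The curve $\C\times\{p\}$ has a Stein neighbourhood \cite{Siu}. By Cartan's
Theorem B, there is a holomorphic $V$-valued map $F$ near this curve with
$F(\lambda,p)=0$ and $d_mF(\lambda,p)=1+\lambda j$. Over the disc $|\lambda|<2$,
the map $(\lambda,F)$ is a chart near the curve. It carries $\Omega(\lambda)$ to
a closed admissible form that equals $\omega$ on the core. By Lemma
\ref{l:moser} we may assume that $F(\lambda,\cdot)^*\omega=\Omega(\lambda)$.
After composing with the symplectic germ $x\circ F(0,\cdot)^{-1}$, which is
tangent to the identity, we may also assume that $F(0,\cdot)=x$.

For $\lambda$ near $\T$, put
\[
G(\lambda,m)=\tfrac12\big(F(\lambda,m)+\lambda\,jF(\lambda^*,m)\big).
\]
This map is holomorphic and has the same 1-jet as $F$ along the curve. It
satisfies
\begin{equation}\label{eq:Greal}
G(\lambda,m)=\lambda\,jG(\lambda^*,m).
\end{equation}
Since $\Omega(\lambda)=\lambda^2\,\overline{\Omega(\lambda^*)}$, the chart
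$(\lambda,G)$ carries $\Omega(\lambda)$ to a real form. By Lemma \ref{l:moser} we
may correct $G$, keeping its 1-jet and \eqref{eq:Greal}, so that
$G(\lambda,\cdot)^*\omega=\Omega(\lambda)$.

Let $\psi_\lambda=G(\lambda,\cdot)\circ F(\lambda,\cdot)^{-1}$. For $m$ near $p$,
the disc $F(\cdot,m)$ is small and has centre $x(m)$. Its image under $\psi$ is
$G(\cdot,m)$, which is $\sigma$-invariant by \eqref{eq:Greal}. By uniqueness,
$F(\cdot,m)=f_{x(m)}$. Hence $f(\lambda)^*\omega=\Omega(\lambda)$.
\end{proof}

The Taylor coefficients of $\psi$ along the core need not be Laurent
polynomials, so in general they cannot be interpolated by elements of $\cG$. We
get around this by changing the two charts slightly.

\begin{lemma}\label{l:jets}
Let $\psi$ be as in Lemma \ref{l:chart}, and let $T=T(A,r)$ be a tube on which it
is a locally uniform limit of elements of $\cG$. For every $d\ge2$ there are
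$\varphi_\nu\in\cG$, converging to $\psi$ locally uniformly on $T$, whose metrics
agree with the metric of $\psi$ to order $d-2$ at $0$.
\end{lemma}

\begin{proof}
Let $A=\{1/R<|\lambda|<R\}$. By induction on $d$, we construct
$\varphi_\nu\to\psi$ in $\cG$ and holomorphic families $\alpha_\nu,\beta_\nu$ of
symplectic germs at $0\in V$, tangent to the identity, such that:
\begin{itemize}
\item $\alpha_\nu$ is defined for $|\lambda|<R$ and is the identity for
$\lambda=0$;
\item $\beta_\nu$ is defined for $\lambda\in A$ and commutes with the real
structure;
\item the Taylor coefficients of $\alpha_\nu$ and $\beta_\nu$ tend to those of the
identity, locally uniformly in $\lambda$;
\item $\beta_\nu\circ\psi\circ\alpha_\nu-\varphi_\nu=O(|v|^d)$.
\end{itemize}
For $d=2$, take $\alpha_\nu=\beta_\nu=\id$.

Suppose that these have been constructed for some $d$. The term of degree $d$ in
$\beta_\nu\circ\psi\circ\alpha_\nu-\varphi_\nu$ is a Hamiltonian vector field
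$X$, since both maps are symplectic and tangent to the identity. Its
coefficients lie in $\cO(A)$ and tend to $0$ as $\nu\to\infty$.

The real structure induces an involution $Y\mapsto\tilde Y$ on Hamiltonian fields
of degree $d$, namely
\[
\tilde Y_\lambda(v)=\lambda jY_{\lambda^*}\big((\lambda j)^{-1}v\big).
\]
It takes the Laurent mode $k$ to the mode $1-d-k$. Let $X^-$ be the sum of the
modes $k\le-d$ of $X$, and $X^0$ the sum of the modes $-d<k\le0$. Then
\[
X=X^++X^{\rm r}+X^0,\qquad X^{\rm r}=X^-+\widetilde{X^-},
\]
where $X^+$ has only modes $k\ge1$ and $X^{\rm r}$ is invariant under the
involution. All three summands tend to $0$ as $\nu\to\infty$.

Fix a basis of the Hamiltonian fields of degree $d$ of the form
$\omega(a_i,v)^da_i$. Then $X^0=\sum c_i(\lambda)\,\omega(a_i,v)^da_i$, where the
$c_i$ are Laurent polynomials tending to $0$. Compose $\varphi_\nu$ on the right
with the corresponding shears. Replace $\alpha_\nu$ by
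$\alpha_\nu\circ\exp(-X^+)$ and $\beta_\nu$ by
$\exp(-X^{\rm r})\circ\beta_\nu$. This removes the term of degree $d$ and
preserves the other conditions. The induction is complete.

If $f$ is the solution of \eqref{eq:RH} for $\psi$, then for small $x$ the
solution for $\beta_\nu\circ\psi\circ\alpha_\nu$ is $\alpha_\nu^{-1}(f)$. Since
$\alpha_\nu$ is symplectic, these two patching maps define the same metric near
$0$. Their discs have norm $O(|x|)$. So, by the contraction \eqref{eq:fixed}, the
solutions for $\beta_\nu\circ\psi\circ\alpha_\nu$ and for $\varphi_\nu$ differ by
$O(|x|^d)$. The metric is determined by $df_1$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:hk}]
Take $\psi$ from Lemma \ref{l:chart} and a tube $T$ from Corollary
\ref{c:approx}. Let $W$ be a shrunken tube, relatively compact in $T$. Apply
Proposition \ref{p:discs} with $L=\{0\}$. Choose the ball $B$ so small that
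$\Phi$ is defined on $B$ and the structure of $\psi$ is the given one there.
None of these choices depends on $k$.

Let $\varphi_\nu$ be given by Lemma \ref{l:jets} with $d=k+2$, and discard
finitely many terms so that $\sup_W|\varphi_\nu-\psi|<\epsilon$. By Proposition
\ref{p:metric}, each $\varphi_\nu$ defines a hyperk\"ahler structure on $B$ with
$\omega_J+i\omega_K=\omega$. Property (iii) holds by Proposition
\ref{p:algebraic}.

Normalise the functions $S$ in Proposition \ref{p:metric}(b) by $S(\lambda,0)=0$.
Then $\Phi^{\varphi_\nu}\to\Phi^\psi$ in $C^\infty(B)$. For $\varphi_\nu$, the
function $S$ lies in $\C[\lambda^{\pm1},v]$, so $S_1$ is a polynomial in the
coefficients of $f$. By \eqref{eq:potential}, $\Phi^{\varphi_\nu}$ is Nash.

The function $\Phi-\Phi^\psi$ is pluriharmonic on $B$. Adding its Taylor
polynomials to $\Phi^{\varphi_\nu}$, we get Nash potentials $\Phi_\nu\to\Phi$ for
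the same metrics. The form $\partial\bar\partial(\Phi_\nu-\Phi)$ has zero
$k$-jet at $0$. Hence the Taylor polynomial of degree $k$ of $\Phi_\nu-\Phi$ is
pluriharmonic. It tends to $0$ as $\nu\to\infty$. Subtracting it from $\Phi_\nu$
gives (i) and (ii).
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:MA}]
Let $u$ be strictly plurisubharmonic. The forms
$\omega_I=\frac i2\partial\bar\partial u$ and
$\omega_J+i\omega_K=dz_1\wedge dz_2$ define a hyperk\"ahler structure if and only
if $\omega_I^2=\omega_J^2$. This is the equation $\det(u_{a\bar b})=1$. Apply
Theorem \ref{t:hk} with the Darboux chart $z-p$.
\end{proof}

\section{Quaternionic K\"ahler metrics}\label{sec:qk}

\noindent
In this section we work in setting (C), and prove Theorems \ref{t:qk} and
\ref{t:complete}.

\subsection{Hyperk\"ahler cones}
We use Swann's correspondence in the following form; see
\cite[Sections 3 and 5]{Swann} and \cite[Sections 2.1 and 2.2]{APSV}. A
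\emph{hyperk\"ahler cone} is a possibly indefinite hyperk\"ahler manifold
$(N,\hat g)$ of dimension $4n+4$ with a vector field $\chi$ such that
$\nabla\chi=\id$. Put $\Phi=\hat g(\chi,\chi)$, and let $\cD$ be spanned by
$\chi,I\chi,J\chi,K\chi$. Suppose that $\Phi>0$ and that $\varepsilon\hat g$ is
positive definite on $\cD^\perp$, where $\varepsilon=\pm1$. Then $\cD$ is
integrable, and the tensor
\begin{equation}\label{eq:quotient}
\varepsilon\Big(\frac{\hat g}{\Phi}-\frac1{\Phi^2}
\sum_{a\in\{1,I,J,K\}}\hat g(a\chi,\cdot)^2\Big)
\end{equation}
restricts on every transversal to $\cD$ to a quaternionic K\"ahler metric of
scalar curvature $16n(n+2)\varepsilon$. Conversely, every quaternionic K\"ahler
metric with this scalar curvature arises locally in this way. Moreover, $N$ may
be taken to be a principal $\HH^*$-bundle, the action being generated by the
fields $a\chi$, $a\in\HH$.

\begin{lemma}\label{l:cone}
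Suppose that the patching map $\varphi$ in Proposition \ref{p:metric} is the
restriction of an admissible map of setting {\rm (C)}. Then $B$ is a
hyperk\"ahler cone, $\chi$ is the Euler vector field of $V$, and
$\Phi=\Re\omega(x,f_1)$. If $\varphi\in\cG$ is a local isomorphism on $W$, then
$\Phi$, $\hat g$, $J$, and $K$ are Nash.
\end{lemma}

\begin{proof}
A homogeneous symplectic map preserves $\theta$. So we may take $S=0$, and
$\Phi^\varphi=\Re\omega(x,f_1)$ is a K\"ahler potential.

For $t\in\C^*$, consider the operator on $\cH$ that takes $u$ to
$\lambda\mapsto t\,u(\bar t\lambda/t)$. It commutes with $\sigma$ and with
$\varphi$, multiplies norms by $|t|$, and takes $f^0_x$ to $f^0_{tx}$. By
uniqueness it takes $f_x$ to $f_{tx}$ for $t$ near $1$. Thus
$f_1(tx)=\bar tf_1(x)$ and $\Phi^\varphi(tx)=|t|^2\Phi^\varphi(x)$.

It follows that $\hat g(\chi,\chi)=\Phi^\varphi$, and that the coefficients
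$\hat g_{a\bar b}=\Phi^\varphi_{a\bar b}$ are annihilated by $x^c\partial_c$.
Hence
\[
\Gamma^a_{bc}x^c=\hat g^{a\bar d}\,x^c\partial_c\hat g_{b\bar d}=0,
\]
which says that $\nabla\chi=\id$. The last assertion follows from Proposition
\ref{p:algebraic}.
\end{proof}

\begin{lemma}\label{l:conechart}
Let $N$ be a hyperk\"ahler cone that is a principal $\HH^*$-bundle, and let
$p\in N$ satisfy $\Phi(p)=1$. Put $V=T_pN$ and $e=\chi(p)$. There is an
admissible symplectic map $\psi$ on a tube over an annulus, tangent to the
identity along the core, whose cone near $e$ is isomorphic to $N$ near $p$.
\end{lemma}

\begin{proof}
Write the action as $m\mapsto q\cdot m$. We let $\HH$ act on tangent vectors
through $I,J,K$, and we regard $\C=\R+\R I$ as a subfield of $\HH$.

From $\nabla\chi=\id$ we get $R(\cdot,\cdot)\chi=0$. Hence $R(a\chi,\cdot)=0$ for
$a\in\HH$, and $TN$ is flat along each orbit. Let $\tau_q:T_mN\to T_{q\cdot m}N$
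denote parallel transport along the orbit. Since $\nabla(a\chi)=a$, the
differential of $m\mapsto q\cdot m$ is $\tau_q\circ q$, and
$\chi(q\cdot m)=\tau_q(q\chi(m))$. This has the following consequences for the
complex manifold $(N,I)$.
\begin{itemize}
\item The group $\C^*$ acts holomorphically, and $\omega_J+i\omega_K$ is
homogeneous of degree $2$.
\item The element $J$ acts antiholomorphically and conjugates
$\omega_J+i\omega_K$.
\item The curves $\lambda\mapsto(1+\lambda J)\cdot m$ are holomorphic, and the map
$m\mapsto(1+\lambda J)\cdot m$ pulls $\omega_J+i\omega_K$ back to
$\Omega(\lambda)$.
\end{itemize}
The orbit of $p$ is a complex surface, and parallel transport trivialises $TN$
along it holomorphically. Thus the formulas
\begin{equation}\label{eq:jet}
F(q\cdot p)=qe,\qquad dF(q\cdot p)=\tau_q^{-1}
\end{equation}
define a holomorphic 1-jet along the orbit. It is $\HH^*$-equivariant and
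symplectic.

The curve $\lambda\mapsto(1+\lambda J)\cdot p$ gives an embedded copy of $\C$ in
the complex manifold $N/\C^*$. This copy has a Stein neighbourhood over which
the $\C^*$-bundle $N$ is trivial \cite{Siu}, \cite[Section 3.3]{Forstneric17}. By
Cartan's Theorem B, the jet \eqref{eq:jet} along this curve extends to a
holomorphic map $F$ that is homogeneous of degree $1$. Over $|\zeta|<2$ it is a
chart near the core. By Lemma \ref{l:moser} we may assume that
$F^*\omega=\omega_J+i\omega_K$.

Over an annulus, put
\[
G(m)=\tfrac12\big(F(m)+j^{-1}F(J\cdot m)\big).
\]
This map is holomorphic and homogeneous, has the 1-jet \eqref{eq:jet}, and
satisfies $G(J\cdot m)=jG(m)$. By Lemma \ref{l:moser} we may correct it, keeping
these properties, so that $G^*\omega=\omega_J+i\omega_K$.

Let $\psi=G\circ F^{-1}$. For $m$ near $p$, the disc
$f(\lambda)=F((1+\lambda J)\cdot m)$ is close to $f^0_e$ and has centre $F(m)$.
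For $\lambda\in\T$ we have $\lambda J(1-\lambda J)=1+\lambda J$, so
\[
\lambda\,jG\big((1-\lambda J)\cdot m\big)=G\big((1+\lambda J)\cdot m\big).
\]
Hence $f$ solves \eqref{eq:RH}, and $f(\lambda)^*\omega=\Omega(\lambda)$. So $F$
identifies the two hyperk\"ahler structures. Being homogeneous, it takes $\chi$
to the Euler vector field.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:qk}]
After scaling $g$, we may assume that it comes from a cone $N$ by
\eqref{eq:quotient}. Choose a point of $N$ with $\Phi=1$ above the given point of
$M$, and take $\psi$ from Lemma \ref{l:conechart}. By Corollary \ref{c:approx},
there are $\varphi_\nu\in\cG$ that are local isomorphisms on a neighbourhood $W$
of $\Gamma_{\{e\}}$ and converge to $\psi$ uniformly there. By Proposition
\ref{p:metric} and Lemma \ref{l:cone}, they define Nash hyperk\"ahler cones on a
fixed neighbourhood $B$ of $e$. These converge in $C^\infty(B)$ to the cone of
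$\psi$ and have the same signature.

For the cone of $\psi$ we have $\cD_e=E$ and $\Phi(e)=1$. So a small closed ball
$\Sigma$ centred at $e$ in the affine space $e+E^\perp$ is transversal to $\cD$,
and $\Phi>0$ on it. Its interior is a chart of $M$, in which $g$ is given by
\eqref{eq:quotient}. For large $\nu$, transversality and positivity hold for the
cone of $\varphi_\nu$ as well. The restrictions to the interior of $\Sigma$ of
the tensors \eqref{eq:quotient} of these cones are the required metrics.
\end{proof}

\subsection{Complete metrics}\label{ss:complete}
Now let $\dim_\C V=2n+2$, and let $h$ be negative definite on $E^\perp$. Use the
norm $|y|^2=-h(y,y)$ on $E^\perp$, and put
\[
L=\{e+y:y\in E^\perp,\ |y|\le2\}.
\]
For $e+y\in L$ and $\lambda\in\T$ we have $|y+\lambda jy|=\sqrt2\,|y|<3$. So
these flat discs have their boundaries in the tube $T=T(A,3)$, for any annulus
$A$. Fix a neighbourhood $W$ of $\Gamma_L$ that is relatively compact in
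$\C^*\times T$. The identity map is normalised along $L$. Hence every admissible
symplectic map $\varphi$ that is close enough to the identity on $W$ defines a
hyperk\"ahler cone near $L$. Put
\[
\rho(y)=\Phi(e+y),\qquad D_\varphi=\{y:|y|\le2,\ \rho(y)>0\},
\]
and let $g_\varphi$ be the restriction to $e+D_\varphi$ of \eqref{eq:quotient}
with $\varepsilon=-1$. For $\varphi=\id$ we have $\rho=1-|y|^2$, and $g_\varphi$
is the quaternionic hyperbolic metric on the unit ball.

\begin{lemma}\label{l:complete}
If $\varphi$ is sufficiently close to the identity on $W$, then $D_\varphi$ is a
smoothly bounded convex domain, and $g_\varphi$ is a complete quaternionic
K\"ahler metric on it.
\end{lemma}

\begin{proof}
Along $L$, the cone is smoothly close to the flat one. So $\rho$ is strictly
concave, and $D_\varphi$ is smoothly bounded, convex, and relatively compact in
$\{|y|<2\}$. Also, $\cD$ is transversal to $L$, and $\hat g$ is negative definite
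on $TL$. Where $\rho>0$, the metric $\hat g$ is positive on $\cD$. Its signature
is $(4,4n)$, so it is negative on $\cD^\perp$. Hence $g_\varphi$ is quaternionic
K\"ahler.

Since $d\Phi=2\hat g(\chi,\cdot)$, for $X\in TL$ we have
\[
\rho^2g_\varphi(X,X)=\sum_a\hat g(a\chi,X)^2-\rho\,\hat g(X,X)
\ \ge\ \tfrac14\,d\rho(X)^2 .
\]
Thus the exhaustion function $-\log\rho$ has bounded gradient, and $g_\varphi$ is
complete.
\end{proof}

Let $H$ be an admissible Hamiltonian on $T$, with vector field $X_H$, the sign
being chosen so that $\theta(X_H)=H$. For small real $s$, we define
$(D_{H,s},g_{H,s})$ to be $(D_\varphi,g_\varphi)$ with $\varphi=\exp(sX_H)$.

\begin{proof}[Proof of Theorem \ref{t:complete}]
By Proposition \ref{p:flows}, $\exp(sX_H)$ is a uniform limit on $W$ of elements
$\varphi_\nu\in\cG$ that are local isomorphisms there. For small $s$ and large
$\nu$, Lemma \ref{l:complete} applies to $\varphi_\nu$. By Lemma \ref{l:cone},
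the domain $D_{\varphi_\nu}$ is semialgebraic and the metric $g_{\varphi_\nu}$ is
Nash. By Proposition \ref{p:metric}, both $\rho$ and the tensor
$\rho^2g_\varphi$ converge smoothly on all of $\{|y|\le2\}$. This gives the
convergence of the domains and of the metrics.
\end{proof}

\begin{remark}
The metrics $g_{H,s}$ are not in general hyperbolic. By \eqref{eq:fixed} and
\eqref{eq:potential}, the derivative of $\Phi$ with respect to $s$ at $s=0$ is
$-2$ times the real part of the coefficient of $\lambda$ in $H(x+\lambda jx)$.
Take $H=t^2\zeta^{-1}\ell(w)^4$ with $\ell\ne0$. At $x=e+y$ the derivative is
\[
-12\Re\big(\ell(y)^2\ell(jy)^2\big),
\]
a nonzero polynomial of bidegree $(2,2)$. So for small $s\ne0$ the cone has
nonzero curvature at $e$. Then $g_{H,s}$ is not locally isometric to
quaternionic hyperbolic space, and neither are its algebraic approximants for
large $\nu$.
\end{remark}

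\end{document}
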